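\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\numberwithin{equation}{section}
\newcommand{\PS}[1]{{\mathbb P}^{#1}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mI}{{\mathcal I}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mT}{{\mathcal T}}
\newcommand{\mY}{{\mathcal Y}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\cnums}{{\mathbf C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mor}{\operatorname{Mor}}

\begin{document}

\title[Jumping Rational Curves]{The Brill--Noether Theory\\ of Jumping Rational Curves}
\author{Claude}
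\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how an arbitrary stable bundle on $\PS{n}$ splits on rational
curves of degree $d$. Every splitting type that is allowed by the holonomy
group and has expected codimension at most $\varepsilon d-1$ is shown to
occur on a non-empty irreducible locus of exactly that codimension. Here
$\varepsilon>0$ depends only on the bundle. A Grauert--M\"ulich theorem is
proven for families of curves of any codimension. In rank 2 we find the
asymptotic codimension of the jumping loci for all gaps less than $d$, in
terms of the canonical thresholds of the zero schemes of sections.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

A rank $r$ bundle $E$ on $\PS{n}$ stratifies the space $M_d$ of degree $d$
maps $f\colon\PS{1}\to\PS{n}$ according to the splitting type
$f^*E\cong\bigoplus\mO(a_i)$, $a_1\geq\dots\geq a_r$. Deformation theory
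assigns to each stratum the expected codimension
\begin{equation} \label{E:intro1}
u=h^1(\PS{1};\End f^*E)=\sum_{i<j}\max(a_i-a_j-1,\,0).
\end{equation}
For lines, the Grauert--M\"ulich theorem \cite{OSS} constrains the open
stratum, and Barth \cite{Barth} described the divisor of jumping lines of a
rank 2 bundle. Manaresi \cite{Manaresi} and Vitter \cite{Vitter} carried this
over to conics. The strata raise the questions familiar from Brill--Noether
theory: which of them are non-empty, what are their dimensions, and are they
irreducible? In a fixed degree the answers depend heavily on $E$.

In this paper we show that for large $d$ they become uniform, in a range that
grows linearly with $d$. Suppose first that the trace-free endomorphism
bundle $\End_0E$ is stable, as it is for every stable $E$ of rank 2. Then
there is an $\varepsilon>0$ such that \emph{every splitting type of degree
$d\,c_1(E)$ with $u+1\leq\varepsilon d$ occurs on a non-empty irreducible
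locus of codimension $u$} (Corollary~\ref{Cor:bundles}). The bundle is not
assumed to be general in its moduli space. The same result holds for all
polystable bundles once splitting types are taken in the holonomy group of
$E$. It is accompanied by an analogue of the Gieseker--Petri theorem: the
Kodaira--Spencer map is surjective outside a set of codimension greater than
$\varepsilon d-1$ (Theorem~\ref{Thm:main}).

The proof has three ingredients. The first is a Grauert--M\"ulich theorem for
special families (Theorem~\ref{Thm:GM}). It says that on a family of
codimension $k$ in $M_d$, the generic splitting of any bundle is within
$C(k+1)$ of $d$ times its Harder--Narasimhan slopes. The second is that this
theorem should be applied to the Atiyah bundle, whose slopes are all
positive. The third, needed for irreducibility, is a way of breaking off a
curve on which the bundle is trivial. A degeneration usually produces
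obstructed components as well, and we show that these can be smoothed away by
borrowing positivity from the main component (Proposition~\ref{Prop:break}).

In Section~\ref{S:rank2} we determine where the expected dimension fails in
rank 2. For $0<x<1$, the curves with $a_1-a_2\geq xd$ have codimension
$I(x)d+o(d)$, where
$$
I(x)=\min\Bigl(x,\ \inf_L\frac{c_L(x+m_L)}{2}\Bigr)
$$
(Theorem~\ref{Thm:rank2}). Here $L$ runs over the saturated invertible
subsheaves of $E$, $m_L=c_1(E)-2c_1(L)$, and $c_L$ is the canonical threshold
of the scheme where $L\to E$ vanishes. The examples of
Section~\ref{S:examples} show that $\varepsilon$ must depend on $E$. We do
not find the best $\varepsilon$ in higher rank or for irreducibility, and we
say nothing about strata of codimension $d$ or more.

Ran \cite{Ran} gave sufficient conditions for the generic splitting to be
balanced and computed the degree of the jumping divisor. The strata of the
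tangent bundle of $\PS{n}$ are irreducible of the expected dimension by
Ramella \cite{Ramella}. By contrast, the strata defined by the normal bundle
of the curve can have many components \cite{CR}. Grauert--M\"ulich theorems
for the generic member of a full family of free curves are due to Patel,
Riedl and Tseng \cite{PRT}, Lehmann and Riedl \cite{LR}, and Lehmann, Riedl
and Tanimoto \cite{LRT}. The last paper also bounds the codimension of
non-free curves linearly in the degree, and Section~\ref{S:generic} follows it
in treating covers of the target by adjunction. The idea of using the
positivity of the Atiyah bundle comes from the work of Bogomolov and
McQuillan on foliations \cite{BM}. Proving irreducibility by breaking and
regluing is the strategy of \cite{HRS} and of the movable bend-and-break of
\cite{BLRT}.

\section{Preliminaries} \label{S:pre}

We work over $\cnums$ and set $X=\PS{n}$, $n\geq2$. Stability means slope
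stability. Let $Q_d$ be the projective space of $(n+1)$-tuples of binary forms
of degree $d$. It contains $M_d$ as an open set and has dimension $(n+1)d+n$.
The tuples with a common factor of degree at least $l$ have codimension $nl$.

For a bundle $F$ on $\PS{1}$, write $F\geq a$ if all of its summands have
degree at least $a$. A subsheaf of colength $l$ contains $F(-D)$ for a divisor
$D$ of degree $l$, and is therefore $\geq a-l$. A rational curve in a smooth
variety is free if the pullback of the tangent bundle is $\geq0$.

Let $G$ be a connected semisimple group, $B$ a Borel subgroup and $T\subset B$
a maximal torus. A $B$-bundle on $\PS{1}$ has a degree $\lambda$, a cocharacter
of $T$. We normalize it so that the line bundle attached to a root $\alpha$ of
$B$ has degree $\langle\alpha,\lambda\rangle$. If $\lambda$ is dominant, these
line bundles have no $H^1$, so the $B$-bundle is induced from $T$. We then say
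that the associated $G$-bundle has \emph{type} $\lambda$. By \cite{Grothendieck}
every $G$-bundle on $\PS{1}$ has a unique type, and $h^1$ of its adjoint bundle
is
$$
u(\lambda)=\sum_{\alpha>0}\max(\langle\alpha,\lambda\rangle-1,\,0).
$$
Its topological class is the image of $\lambda$ in $\pi_1(G)$, the quotient of
the cocharacter lattice by the coroot lattice.

A polystable bundle $E$ of rank $r$ on $X$ has a Hermite--Einstein connection
\cite{UY}.

\begin{Def}
The \emph{holonomy group} $G\subset PGL_r$ of $E$ is the complexification of the
closure of the holonomy of the induced projective connection. The corresponding
holomorphic reduction of the projective frame bundle to $G$ is denoted by $P$.
\end{Def}

\noindent For an algebraic description see \cite{BK} and \cite{Biswas}. The
group $G$ is reductive, and it is connected because $X$ is simply connected. A
representation of $G$ gives a Hermite--Einstein bundle of degree 0. This bundle
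is stable exactly when the representation is irreducible, and homomorphisms
between such bundles are parallel \cite{Kobayashi}. Line bundles of degree 0 on
$X$ are trivial, so $G$ has no non-trivial characters and is semisimple. If
$\fg_i$ are the simple factors of its Lie algebra, the summands of
$\ad P=\bigoplus\fg_i(P)$ are stable and pairwise non-isomorphic. Note that
$G=PGL_r$ if $\End_0E$ is stable, and also if $E$ is stable of rank 2.

Let $\tau\in\pi_1(G)$ be the topological class of $P$ on a line. For $f\in M_d$
the class of $f^*P$ is $d\tau$.

The Atiyah bundle $A=T_P/G$ \cite{Atiyah} sits in the sequence
\begin{equation} \label{E:pre1}
0\longrightarrow\ad P\longrightarrow A\longrightarrow T_X\longrightarrow0.
\end{equation}
The Kodaira--Spencer map of the family $\{f^*P\}$ is the connecting map
$H^0(f^*T_X)\to H^1(f^*\ad P)$. It is surjective if $H^1(f^*A)=0$, and then the
map from $M_d$ to the stack of $G$-bundles on $\PS{1}$ is smooth at $f$.

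\begin{Prop} \label{Prop:Atiyah}
All Harder--Narasimhan slopes of $A$ are positive.
\end{Prop}

\begin{proof}
If not, $A$ has a stable torsion-free quotient $Q$ of slope $\leq0$. Since $T_X$
is ample, $Q$ is not a quotient of $T_X$, so some $\fg_i(P)\to Q$ is non-zero. By
stability this map is an isomorphism in codimension one, and so
$Q^{**}\cong\fg_i(P)$. We get a retraction $A\to\fg_i(P)$, which vanishes on
$\fg_j(P)$ for $j\neq i$. It splits the Atiyah sequence of the principal bundle
induced by the $i$-th simple adjoint quotient of $G$. Hence $\fg_i(P)$ has a
holomorphic connection. It is therefore trivial on every line, and so trivial
\cite[Ch.1, Thm.3.2.1]{OSS}. This is impossible for a stable bundle of rank at
least 3.
\end{proof}

\section{Generic Splitting on Families of Rational Curves} \label{S:generic}

In this section $W\subset M_d$ is an irreducible subvariety of codimension $k$ and
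$\ev\colon\PS{1}\times W\to X$ is the evaluation map. We freely replace $W$ by a
dense open subset; in particular we take $W$ to be smooth.

\begin{Prop} \label{Prop:tangent}
Let $k\leq d$ and $f\in W$. Let $\mT$ and $\mK$ be the image and kernel of
$T_fW\otimes\mO_{\PS{1}}\to f^*T_X$. Then $\mT$ has rank $n$ and colength at most
$k$. Furthermore $\mT\geq d-k$ and $\mK\geq-k-1$.
\end{Prop}

\begin{proof}
The bundle $f^*T_X$ is $\geq d$ by the Euler sequence. The image of $H^0(f^*T_X)$
in the sections of any quotient line bundle therefore has dimension at least
$d+1$. Since $T_fW$ has codimension $k\leq d$, it follows that $\mT$ has rank $n$.

Suppose the colength exceeds $k$, and choose $\mT\subset\mT'\subset f^*T_X$ of
colength $k+1$. Then $\mT'\geq-1$, so $H^0(\mT')$ has codimension $k+1$ in
$H^0(f^*T_X)$. But it contains $T_fW$, a contradiction. Thus the colength is at
most $k$ and $\mT\geq d-k$.

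Finally $h^1(\mK)=h^0(\mT)-\dim T_fW\leq k$, which gives $\mK\geq-k-1$.
\end{proof}

\noindent In particular $\ev$ is dominant when $k\leq d$.

\begin{Prop} \label{Prop:covers}
Let $k\leq d$ and let $p\colon X'\to X$ be a generically finite surjection with
$X'$ a smooth projective variety. Suppose $\ev$ lifts to a rational map to $X'$.
Then the lift $\tilde f$ of a generic $f\in W$ is free and
$\deg\tilde f^*K_{X'/X}\leq k$. If $k<d$, then $p$ is birational.
\end{Prop}

\begin{proof}
The indeterminacy locus has codimension at least 2, so after shrinking $W$ the lift
is a morphism. Then $\mT\subset\tilde f^*T_{X'}\subset f^*T_X$. The colength of the
second inclusion is $\deg\tilde f^*K_{X'/X}$, and Proposition~\ref{Prop:tangent}
gives the first two claims.

For the last we use a standard argument of adjunction theory. If $k<d$ then
$\tilde f^*T_{X'}$ is ample, so $X'$ is rationally connected and
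$\chi(\mO_{X'})=1$ \cite[IV.3]{Kollar}. Let $H$ be the pullback of the hyperplane
class. For $1\leq t\leq n$, the degree of $K_{X'}+tH$ on the curves $\tilde f$ is at
most $k-d<0$. These curves sweep out $X'$, so $h^0(K_{X'}+tH)=0$. By
Kawamata--Viehweg vanishing the polynomial $\chi(K_{X'}+tH)$ has the roots
$1,\dots,n$, and so it equals $(\deg p)\binom{t-1}{n}$. Setting $t=0$ gives
$\deg p=\chi(\mO_{X'})=1$.
\end{proof}

Let $V$ be a vector bundle on $X$ and $S\subset V$ a saturated subsheaf of rank $s$.
The map $\det S\to\Lambda^sV$ vanishes on a subscheme $Z_S$ of codimension at least
2. For a curve $f$ not contained in $Z_S$, let $\iota_S(f)$ be the length of
$f^{-1}(Z_S)$.

\begin{Prop} \label{Prop:descent}
Let $k<d$ and let $f^*V=\bigoplus\mO(a_i)$, $a_1\geq a_2\geq\cdots$, for generic
$f\in W$. If $a_s-a_{s+1}\geq k+2$, there is a saturated subsheaf $S\subset V$ of
rank $s$ such that, for generic $f\in W$,
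$$
a_1+\dots+a_s=d\,c_1(S)+\iota_S(f).
$$
\end{Prop}

\begin{proof}
We may assume that the splitting is constant on $W$. The subbundles
$S_f=\bigoplus_{i\leq s}\mO(a_i)$ then define a lift $g$ of $\ev$ to the Grassmann
bundle of $V$.

Along $\PS{1}\times\{f\}$, let $\mK'$ be the kernel of the differential of $\ev$. It
is an extension of $\ker(T_{\PS{1}}\to f^*T_X/\mT)$, a line bundle of degree at least
$2-k$, by $\mK$. So $\mK'\geq-k-1$. The differential of $g$ sends $\mK'$ to the
vertical tangent bundle $S_f^*\otimes(f^*V/S_f)$, whose summands have degree at most
$-k-2$. This map must vanish.

The image of $g$ therefore has dimension $n$. Applying Proposition~\ref{Prop:covers}
to a resolution of its closure, we see that it is birational to $X$. This rational
section of the Grassmann bundle defines $S$. The formula holds because $\det S_f$ is
the saturation of $f^*\det S$ in $\Lambda^sf^*V$.
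\end{proof}

We need to bound $\iota_S(f)$ uniformly in $S$. Fix $b$ such that all the bundles
$(\Lambda^sV^*)(b)$ are globally generated. Let $X'\to X$ be a log resolution of the
ideal $\mI$ of $Z_S$ that is an isomorphism outside $Z_S$, and write
$K_{X'/X}=\sum k_FF$. For every exceptional prime divisor $F$,
\begin{equation} \label{E:order}
\ord_F\mI\leq2\bigl(b-c_1(S)\bigr)k_F.
\end{equation}
Indeed, in an affine chart that meets the image of $F$, the ideal $\mI$ contains a
non-zero polynomial of degree at most $b-c_1(S)$. By Cramer's rule a coordinate
vector field has a pole of order at most $k_F$ along $F$, so it lowers $\ord_F$ by at
most $k_F+1\leq2k_F$. At most $b-c_1(S)$ differentiations turn the polynomial into a
non-zero constant, and (\ref{E:order}) follows.

\begin{Thm} \label{Thm:GM}
Let $V$ be a rank $r$ bundle on $\PS{n}$ with Harder--Narasimhan slopes
$\mu_1\geq\dots\geq\mu_r$, repeated according to rank. There is a constant $C$,
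depending only on $V$, with the following property. For every $d$ and every
irreducible $W\subset M_d$ of codimension $k$, the splitting
$f^*V=\bigoplus\mO(a_i)$, $a_1\geq\dots\geq a_r$, at a generic $f\in W$ satisfies
$$
|a_i-d\mu_i|\leq C(k+1)\quad\text{for all }i.
$$
\end{Thm}

\begin{proof}
Some twists of $V$ and $V^*$ are globally generated, so $|a_i|/d$ is bounded. We may
therefore assume $k<d/2$. Set $\sigma_s=a_1+\dots+a_s$ and $m_s=\mu_1+\dots+\mu_s$.
Both are concave in $s$.

If $s$ is the rank of a term of the Harder--Narasimhan filtration of $V$, pulling
back the determinant of that term gives $\sigma_s\geq dm_s$. Between such ranks $m_s$
is linear, so $\sigma_s\geq dm_s$ for all $s$.

Suppose that $a_s-a_{s+1}\geq k+2$, and take $S$ as in Proposition~\ref{Prop:descent}.
By (\ref{E:order}) and Proposition~\ref{Prop:covers}, $\iota_S(f)\leq2(b-c_1(S))k$.
Since $c_1(S)\leq m_s$,
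$$
\sigma_s\leq(d-2k)c_1(S)+2bk\leq dm_s+2(b-m_s)k.
$$
For $s=0$ and $s=r$ we have $\sigma_s=dm_s$. Between two consecutive indices of these
kinds, the $a_i$ drop by at most $k+1$ at each step, so $\sigma_s$ exceeds its linear
interpolation by at most $r^2(k+1)$. By the concavity of $m_s$ we conclude that
$0\leq\sigma_s-dm_s\leq C(k+1)$ for all $s$. Taking differences proves the theorem.
\end{proof}

Combining this with Proposition~\ref{Prop:Atiyah}, we obtain

\begin{Cor} \label{Cor:positive}
Let $E$ be polystable, with Atiyah bundle $A$ as in \textup{(\ref{E:pre1})}. There are
$\eta,\varepsilon_0>0$ such that $f^*A\geq\eta d$ at the generic point of every
irreducible $W\subset M_d$ with $\codim W+1\leq\varepsilon_0d$.
\end{Cor}

\section{Jumping Rational Curves} \label{S:jumping}

Let $E$ be a polystable bundle on $X$, with $G$, $P$, $A$ and $\tau$ as in
Section~\ref{S:pre}. For a dominant cocharacter $\lambda$, set
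$$
\Sigma_{d,\lambda}=\{f\in M_d\mid f^*P\text{ has type }\lambda\}.
$$
The type of $f^*P$ determines the splitting of $f^*E$.

\begin{Thm} \label{Thm:main}
There is an $\varepsilon>0$, depending only on $E$, such that the following hold for
all $d$.\\
i) The Kodaira--Spencer map $H^0(f^*T_X)\to H^1(f^*\ad P)$ is surjective outside a
closed subset of $M_d$ of codimension greater than $\varepsilon d-1$.\\
ii) If $\lambda$ has topological class $d\tau$ and $u(\lambda)+1\leq\varepsilon d$,
then $\Sigma_{d,\lambda}$ is non-empty and irreducible of codimension $u(\lambda)$.
\end{Thm}

Part i) is immediate from Corollary~\ref{Cor:positive}. For part ii) we may assume
that $G$ is non-trivial, and we work on the flag bundle $\pi\colon Y=P/B\to X$. Note
that $T_Y$ is a quotient of $\pi^*A$.

A map $h\colon\PS{1}\to Y$ consists of a map $f=\pi h$ and a $B$-reduction of $f^*P$.
Its \emph{class} is the pair $(d,\lambda)$ of their degrees. For a reducible curve we
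add the classes of the components. For each simple coroot $\alpha^\vee$, every point
of $Y$ lies on a line of class $(0,-\alpha^\vee)$ in a fiber of $\pi$.

Let $\lambda$ be dominant. The space $\Mor_{d,\lambda}$ of maps $\PS{1}\to Y$ of class
$(d,\lambda)$ then has image $\Sigma_{d,\lambda}$ in $M_d$. The bundle $h^*T_{Y/X}$ is
filtered by line bundles of degrees $-\langle\alpha,\lambda\rangle$, $\alpha>0$. If
$\nu$ of these degrees are zero, the fibers of $\Mor_{d,\lambda}\to M_d$ have
dimension at most $\nu$. Each component of $\Mor_{d,\lambda}$ has dimension at least
$\chi(h^*T_Y)=\dim M_d+\nu-u(\lambda)$. Hence
\begin{equation} \label{E:codim}
\text{each component of $\Mor_{d,\lambda}$ has image of codimension}\leq u(\lambda)
\text{ in }M_d.
\end{equation}

\begin{Def}
A map $h$ from a connected nodal curve of arithmetic genus 0 to $Y$ is \emph{good} if
$h^*\pi^*A\geq0$ on every component. It is \emph{standard} of degree $m$ if it is
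good, has domain $\PS{1}$ and has class $(m,0)$. Two good maps are \emph{equivalent}
if they are joined by a connected family of good maps.
\end{Def}

On a tree of rational curves, a bundle that is $\geq0$ on every component is globally
generated and has no $H^1$. It follows that goodness is an open condition, that good
maps are unobstructed, and that their nodes can be smoothed independently. So the good
maps form a smooth stack in which the maps with domain $\PS{1}$ are dense. In
particular, two good maps with domain $\PS{1}$ are equivalent if and only if they lie
in the same component of $\Mor(\PS{1},Y)$.

Good maps from $\PS{1}$ are free, so every equivalence class has such a member through
a generic point $y\in Y$. Given finitely many classes, we can attach these members to
a copy of $\PS{1}$ contracted to $y$. The result is a good map, which we call a
\emph{join}.

\begin{Prop} \label{Prop:standard}
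There is a positive multiple $e$ of $|\pi_1(G)|$ with the following property. For
every positive multiple $m$ of $e$ and every $x\in X$, the generic $f\in M_m$ with
$f(0)=x$ has $f^*P$ trivial and $f^*A\geq0$. For every $y\in Y$, the standard maps of
degree $m$ with $h(0)=y$ form a non-empty irreducible variety.
\end{Prop}

\begin{proof}
The maps with $f(0)=x$ form an irreducible family of codimension $n$. Choose $e$ with
$n+1\leq\varepsilon_0e$. At the generic member $f^*A\geq0$ by
Corollary~\ref{Cor:positive}, so both arrows in
$$
H^0(f^*T_X\otimes\mO(-1))\to H^1(f^*\ad P\otimes\mO(-1))\to H^1(f^*\ad P)
$$
are surjective. Their composite is the Kodaira--Spencer map of the family. It vanishes
at a generic point, since the type is constant there. So the generic type $\lambda$
has $u(\lambda)=0$, that is, it is zero or minuscule in each simple factor. It also
lies in the coroot lattice, because $m\tau=0$. Therefore $\lambda=0$.

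A standard map is a constant section of the flag bundle over a map $f$ with $f^*P$
trivial and $f^*A\geq0$. Those with $h(0)=y$ correspond to such $f$ with
$f(0)=\pi(y)$.
\end{proof}

Let $h$ be good and $m$ a positive multiple of $e$. Denote by $h+S_m$ the equivalence
class obtained by attaching a standard map of degree $m$ at a smooth point of the
domain of $h$. It depends only on the equivalence class of $h$. Indeed, the pairs
consisting of a member of that class and a smooth point form an irreducible family,
and the evaluation map from standard maps to $Y$ is smooth with irreducible fibers.
Smoothing the node between two standard maps shows that
$$
(h+S_m)+S_{m'}=h+S_{m+m'}.
$$

\begin{Prop} \label{Prop:cancel}
If $h_1$ and $h_2$ are good maps of the same class $(d,\lambda)$, with $d>0$ and
$\lambda$ dominant, then $h_1+S_{ed}=h_2+S_{ed}$.
\end{Prop}

\begin{proof}
The cocharacter $e\lambda$ is a sum of simple coroots. Form a join of $e$ copies of
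$h_1$, one copy of $h_2$, and lines in a fiber of total class $(0,-e\lambda)$. If we
remove one copy of $h_1$, the rest has class $(ed,0)$. Smoothing every node except the
one that attaches this copy shows that the join belongs to $h_1+S_{ed}$. The same
argument applies to $h_2$.
\end{proof}

\begin{Prop} \label{Prop:break}
There is a constant $C_1>e$ with the following property. Let $\lambda$ be dominant,
$k=u(\lambda)$ and $d\geq C_1(k+1)$. Then every component $N$ of $\Mor_{d,\lambda}$
contains a good map that belongs to $h+S_e$, for some good $h$ of class
$(d-e,\lambda)$.
\end{Prop}

\begin{proof}
Fix $c\geq0$ such that $A(c)$ is globally generated. Set $j=2k+1$. Choose $C_1>e$ so
that $d\geq C_1(k+1)$ implies
\begin{equation} \label{E:large}
\varepsilon_0(d-je-k)\geq k+1,\qquad\eta(d-je-k)\geq c(je+k).
\end{equation}

\emph{Step 1: a degeneration in $X$.} Let $\Gamma$ be the stack of genus 0 stable maps
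to $\PS{1}\times X$ of bidegree $(1,d)$. It is smooth and proper and contains $M_d$ as
a dense open set \cite{FP}. A point of $\Gamma$ consists of a main component,
identified with $\PS{1}$, with trees attached to it. There is a morphism
$\Gamma\to Q_d$ that replaces a tree of degree $l$ by a base point of order $l$
\cite{Givental}.

Let $\overline W\subset\Gamma$ be the closure of the image of $N$. By (\ref{E:codim}),
$\overline W$ and its image in $Q_d$ have codimension at most $k$. The tuples that
vanish to order $e$ at $j$ fixed points form a linear subspace $Q_{d-je}$ of $Q_d$.
The image of $\overline W$ meets this subspace in codimension at most $k$. So the
intersection contains a tuple whose additional base locus has degree at most $k$. Above
it lies a point of $\overline W$ whose trees have degrees $e_1,\dots,e_l$, where
$$
e_1=\dots=e_{k+1}=e,\qquad\textstyle\sum e_i\leq je+k.
$$

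Set $d_0=d-\sum e_i$. Let $D$ parameterize a map $f_0\in M_{d_0}$, distinct points
$t_1,\dots,t_l\in\PS{1}$, and one-pointed stable maps $g_i$ to $X$ of degree $e_i$
that send the marked point to $f_0(t_i)$. Gluing defines $D\to\Gamma$. The preimage of
$\overline W$ is non-empty, and since $\Gamma$ is smooth it has a component $D'$ of
codimension at most $k$.

The projection $D\to M_{d_0}$ is smooth, so the image of $D'$ has codimension at most
$k$. By (\ref{E:large}) and Corollary~\ref{Cor:positive}, $f_0^*A\geq\eta d_0$ at the
generic point of $D'$.

For $i\leq k+1$, consider the open condition that $g_i$ be irreducible, with $g_i^*P$
trivial and $g_i^*A\geq0$. By Proposition~\ref{Prop:standard} it is dense among the
stable maps through any given point of $X$. The locus where it fails for every
$i\leq k+1$ therefore has codimension at least $k+1$ in $D$. After renumbering, we may
assume that it holds for $g_1$ at the generic point of $D'$.

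\emph{Step 2: lifting to $Y$.} Approach a generic point of $D'$ by a one-parameter
family of maps in $N$. Take its stable limit in $\PS{1}\times Y$, after a base change,
and resolve the total space minimally. We obtain a smooth pointed curve $(\Delta,0)$,
a smooth surface $\mC$ with a birational morphism to $\PS{1}\times\Delta$, and a map
$h\colon\mC\to Y$. The fibers over $\Delta\smallsetminus0$ belong to $N$. The fiber
$C_0$ is a reduced tree, and we write it as
$$
C_0=C_*\cup R_1\cup R.
$$
Here $C_*$ is the main component, on which $\pi h=f_0$. The tree $R_1$ is attached at
$t_1$. It has exactly one component that is not contracted by $\pi h$, and on that
component $\pi h=g_1$. The union $R$ of the other trees has degree at most $je+k$ in
$X$.

The bundle $h^*\pi^*A$ may be negative on $R$, and we correct this by a twist. Regard
$C_*$ as the root of $C_*\cup R$ and give it the coefficient 0. Give every other
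component the coefficient of its parent, plus $c$ times the degree in $X$ of the
subtree that it spans with its descendants. This defines an effective divisor $\Theta$
supported on $R$. It satisfies
$$
\Theta\cdot C'=-c\deg(\pi h|_{C'})\ \text{ for each component }C'\subset R,\qquad
\Theta\cdot C_*\leq c(je+k).
$$
By (\ref{E:large}), $(h^*\pi^*A)(-\Theta)$ is $\geq0$ on every component of $C_0$. The
same holds for its quotient $(h^*T_Y)(-\Theta)$, and so
\begin{equation} \label{E:unobstructed}
H^1(C_0;(h^*T_Y)(-\Theta))=0.
\end{equation}

\emph{Step 3: smoothing all nodes but one.} Let $\mC'$ be the smooth surface obtained
from $\mC$ by contracting $R_1$ to the point $(t_1,0)$. Near $R$, the graph of $h$ is a
section of $\mC'\times Y\to\mC'$. Let $\mY\to\mC'$ be the N\'eron dilatation of
$\mC'\times Y$ along the restriction of this section to $\Theta$. In local terms, if
$\theta$ is an equation of $\Theta$ and $y_i$ are fiber coordinates that vanish on the
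section, then $\mY$ has fiber coordinates $y_i/\theta$. Thus $\mY$ is smooth over
$\mC'$ and equals $\mC'\times Y$ away from $\Theta$. The map $h$ lifts to $\mY$, and
the pullback of $T_{\mY/\mC'}$ is $(h^*T_Y)(-\Theta)$.

Let $\mC_1\to\PS{1}\times U$ be a versal deformation of the contraction
$C_*\cup R_1\to\PS{1}$. Its base $U$ is smooth, and the nodes are smoothed
independently. The two modifications $\mC'$ and $\mC_1$ of $\PS{1}$ take place at
different points, so
$$
\mC''=\mC'\times_{\PS{1}}\mC_1\longrightarrow\Delta\times U
$$
is a family of trees near the origin, with central fiber $C_0$. After replacing
$\Delta$ by an \'etale neighborhood of 0, the family $\mC$ is the restriction of
$\mC''$ to the graph of a map $\Delta\to U$.

Let $\mH\to\Delta\times U$ be the space of maps from the fibers of $\mC''$ to $\mY$
over $\mC'$. By (\ref{E:unobstructed}) it is smooth over $\Delta\times U$ at the point
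defined by $h|_{C_0}$. Replace $\mH$ by a smooth irreducible neighborhood of that
point. By openness we may assume that the pullback of $A$, twisted by $-\Theta$, is
$\geq0$ on every component of every curve in $\mH$.

Over $\Delta\smallsetminus0$ the twist is trivial. So this part of $\mH$ is an
irreducible family of good maps to $Y$, and it contains members of $N$. Since
$\mH\to\Delta\times U$ is smooth, it also contains maps for which only the node joining
$C_*$ to $R_1$ survives. Such a map has two components $h'$ and $h''$, where $h''$ is a
deformation of $h|_{R_1}$. The bundle $P$ is trivial on $R_1$, so we can choose the map
with $P$ trivial along $h''$.

\emph{Step 4: making the tail standard.} Put the node at $\infty$ on the domain of
$h''$. Then $h''$ is given by $\pi h''\in M_e$ and a map $\sigma\colon\PS{1}\to G/B$.
Replace $\sigma(t)$ by $\sigma(zt)$ and let $z\to0$. The limit is a chain consisting of
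$h'$, the curve $\sigma$ in a fiber of $\pi$, and the constant section $\sigma(0)$ over
$\pi h''$. All members of this family are good, and the last component of the chain is
standard of degree $e$. The first two components form the required map of class
$(d-e,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}, part ii)]
Set $k=u(\lambda)$. We take $\varepsilon\leq\varepsilon_0$, and decrease it as needed.

By (\ref{E:codim}) and Corollary~\ref{Cor:positive}, the generic member of every
component of $\Mor_{d,\lambda}$ is good. At its image in $M_d$, the map to the stack of
$G$-bundles is smooth. So every component of $\Sigma_{d,\lambda}$ has codimension
exactly $k$.

For irreducibility, assume $d\geq(e+1)C_1(k+1)$, and let $N_1$ and $N_2$ be components
of $\Mor_{d,\lambda}$. Let $d'$ be the largest integer below $C_1(k+1)$ that is
congruent to $d$ modulo $e$. Repeated use of Proposition~\ref{Prop:break} shows that
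the good members of $N_i$ belong to $h_i+S_{d-d'}$, where $h_1$ and $h_2$ are good of
class $(d',\lambda)$. Since $d-d'\geq ed'$, Proposition~\ref{Prop:cancel} gives
$N_1=N_2$.

It remains to prove existence. For each simple factor $\fg_i$ there is a line on which
$\fg_i(P)$ is non-trivial. It lifts to a curve in $Y$ of class $(1,\lambda_i)$, where
$\lambda_i$ is dominant and non-zero in the $i$-th factor. Attach many standard maps of
degree $e$ to this curve. By the smoothing of combs \cite[II.7.9]{Kollar},
$\Mor_{1+le,\lambda_i}$ is non-empty for arbitrarily large $l$. For large $l$ it
contains good maps, as we have just seen. A join of $e$ copies of each of these is a
good map $h_+$ of class $(d_+,\lambda_+)$. Here $e$ divides $d_+$, and $\lambda_+$ is a
sum of simple coroots in which every simple coroot occurs.

For each residue $\rho$ modulo $e$, fix a good map $h_\rho$ of class
$(d_\rho,\lambda_\rho)$, with $d_\rho\equiv\rho$ and $\lambda_\rho$ dominant. A lift of
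a generic curve of large degree will do. Now take $\rho\equiv d$ and $m=k+\dim G$. The
coefficients of $\lambda$ in the basis of simple coroots are non-negative, and their
sum is $\frac12\sum_{\alpha>0}\langle\alpha,\lambda\rangle\leq m$. Also $\lambda$ and
$\lambda_\rho$ have the same topological class. Hence
$$
\beta=\lambda_\rho+m\lambda_+-\lambda
$$
is a sum of simple coroots. If $\varepsilon$ is small enough, $d-d_\rho-md_+$ is a
positive multiple of $e$. Form a join of $h_\rho$, of $m$ copies of $h_+$, of lines in a
fiber of total class $(0,-\beta)$, and of a standard map of degree $d-d_\rho-md_+$. It
is good of class $(d,\lambda)$, and smoothing it gives a point of $\Mor_{d,\lambda}$.
\end{proof}

\begin{Cor} \label{Cor:bundles}
Let $E$ be a stable bundle on $\PS{n}$ such that $\End_0E$ is stable; for example, any
stable bundle of rank 2. Let $a_1\geq\dots\geq a_r$ be integers with sum $d\,c_1(E)$,
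and suppose that the number $u$ of \textup{(\ref{E:intro1})} satisfies
$u+1\leq\varepsilon d$. Then the maps with $f^*E\cong\bigoplus\mO(a_i)$ form a
non-empty irreducible subvariety of $M_d$ of codimension $u$. Its closure contains
every $f$ for which $f^*E$ is a specialization of $\bigoplus\mO(a_i)$.
\end{Cor}

\begin{proof}
Here $G=PGL_r$, so only the last statement needs proof. The specializations form a
closed substack of codimension $u$ in the smooth stack of $G$-bundles. Each component
of its preimage has codimension at most $u$. It therefore meets the open set where the
map to the stack is smooth, and on that set the given type is dense in the preimage.
\end{proof}

Now let $E$ have rank 2 and let $d\,c_1(E)$ be even. The \emph{jump size} of $f$ is
$a=(a_1-a_2)/2$. The curves with $a>0$ form a divisor, with the scheme structure of
Barth and Hurtubise. For lines and conics, its multiplicity is known to be at least the
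jump size \cite{Barth}, \cite{Vitter}.

\begin{Cor} \label{Cor:multiplicity}
Let $E$ be stable of rank 2, with $d\,c_1(E)$ even and $\varepsilon d\geq2$. Then the
jumping divisor in $M_d$ is reduced and irreducible. For $1\leq a\leq\varepsilon d/2$,
its multiplicity at the generic curve of jump size $a$ is exactly $a$.
\end{Cor}

\begin{proof}
Irreducibility is a case of Corollary~\ref{Cor:bundles}. Near a curve of jump size $a$,
a twist of the family has a transition matrix with diagonal entries $z^{\pm a}$ and one
off-diagonal entry $\sum_{|i|<a}x_iz^i$. The divisor is defined by the $a\times a$
determinant $\det(x_{j-i})$ (\cite{Hurtubise}; see also \cite[Sec.4]{Vitter}). Where
the Kodaira--Spencer map is surjective, the $x_i$ are part of a coordinate system on
$M_d$. The determinant is a non-zero form of degree $a$ in them. The case $a=1$ shows
that the divisor is reduced.
\end{proof}

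\section{Rank 2 Stable Bundles and Canonical Thresholds} \label{S:rank2}

Let $E$ be a stable rank 2 bundle on $X$. For $\delta\geq2$ with
$\delta\equiv d\,c_1(E)\pmod 2$, set
$$
J_{d,\delta}=\{f\in M_d\mid a_1-a_2\geq\delta\}.
$$
This is the locus where a twist of $f^*E$ of Euler characteristic $2-\delta$ has a
section. All of its components therefore have codimension at most $\delta-1$. It is
non-empty for $\delta\leq d$, since $a_1>a_2$ on some line and we can take a $d$-fold
cover of that line.

Let $L\subset E$ be a saturated invertible subsheaf. By stability,
$m_L=c_1(E)-2c_1(L)$ is positive. The scheme $Z_L$ of Section~\ref{S:generic} is
non-empty because $E$ does not split, and it has pure codimension 2. Its
\emph{canonical threshold} is
$$
c_L=\min_F\frac{k_F}{\ord_F\mI_{Z_L}},
$$
where $F$ runs over the exceptional divisors of a log resolution. It is independent of
the resolution, and blowing up a component of $Z_L$ shows that $c_L\leq1$. Define
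$$
I(x)=\min\Bigl(x,\ \inf_L\frac{c_L(x+m_L)}{2}\Bigr),\qquad
\gamma(E)=\min\Bigl(1,\ \inf_L\frac{c_Lm_L}{2-c_L}\Bigr).
$$
By (\ref{E:order}), $c_L\geq1/(2b-2c_1(L))$. So the products $c_Lm_L$ are bounded away
from zero, and $\gamma(E)>0$. For $0<x<1$ we have $I(x)=x$ if and only if
$x\leq\gamma(E)$.

\begin{Thm} \label{Thm:rank2}
Let $E$ be a stable rank 2 bundle on $\PS{n}$.\\
i) For every $d$ and every $\delta\leq\gamma(E)\,d$ as above, $J_{d,\delta}$ is
non-empty of pure codimension $\delta-1$.\\
ii) If $d\to\infty$ and $\delta/d\to x$ with $0<x<1$, then
$$
\frac{\codim J_{d,\delta}}{d}\longrightarrow I(x).
$$
In particular, the constant in i) cannot be increased when $\gamma(E)<1$.
\end{Thm}

\begin{proof}
Let $\delta\leq d$ and suppose that a component of $J_{d,\delta}$ has codimension
$k\leq\delta-2$. Proposition~\ref{Prop:descent} gives an $L$ with
$a_1=d\,c_1(L)+\iota_L(f)$ at its generic point. Thus
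$$
\delta\leq a_1-a_2=2\iota_L(f)-m_Ld.
$$
Apply Proposition~\ref{Prop:covers} to a log resolution $X'$ of $Z_L$. We get
\begin{equation} \label{E:lower}
k\geq\deg\tilde f^*K_{X'/X}\geq c_L\,\iota_L(f)\geq\frac{c_L(\delta+m_Ld)}{2}.
\end{equation}
If $\delta\leq\gamma(E)d$, the right side is at least $\delta$, a contradiction. This
proves i). In general (\ref{E:lower}) gives
$$
d\,I(\delta/d)-1\leq\codim J_{d,\delta}\leq\delta-1.
$$

The function $I$ is continuous. To prove ii), it remains to fix an $L$ with
$c_L(x+m_L)/2<x$ and to find a family in $J_{d,\delta}$ of codimension at most
$c_L(\delta+m_Ld)/2+O(1)$. Take $X'\to X$ to be an isomorphism outside $Z_L$. Let $F$
compute $c_L$, and set $\kappa=k_F$ and $v=\ord_F\mI_{Z_L}$, so that $c_L=\kappa/v$.

We first construct a map $g\colon\PS{1}\to X$, with a free lift $\tilde g$ to $X'$,
such that
\begin{equation} \label{E:seed}
1\leq\deg g\leq\kappa,\qquad\iota_L(g)\geq v,\qquad\deg\tilde g^*K_{X'/X}\leq\kappa.
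\end{equation}
By the description of contact loci in \cite{ELM}, the $(v-1)$-jets of $Z_L$ have a
component of codimension at most $\kappa+1$ among the $(v-1)$-jets of $X$. This
component is invariant under rescaling of the parameter, so it contains a constant jet.
Consider the tuples in $Q_\kappa$ that have no base point at 0 and whose jet at 0 lies
in this component. They form a non-empty set, with a component $W_0$ of codimension at
most $\kappa+1$.

Evaluation at $\kappa+1$ points shows that the tuples mapping into $Z_L$ have
codimension at least $2(\kappa+1)$. So the generic member of $W_0$ meets $Z_L$ for only
finitely many values of the parameter. Translating the parameter therefore sweeps out a
subvariety of $Q_\kappa$ of codimension at most $\kappa$. Suppose its generic member
has a base locus of degree $l$. Removing the base locus gives a subvariety of
$M_{\kappa-l}$ of codimension at most $\kappa-nl$. In particular $l<\kappa$, and
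Proposition~\ref{Prop:covers} applies. The generic member of this subvariety satisfies
(\ref{E:seed}).

Set $j=\lceil(\delta+m_Ld)/(2v)\rceil$. For large $d$,
$$
j\kappa\leq\frac{c_L(\delta+m_Ld)}{2}+\kappa\leq d.
$$
Through a generic point of $X'$, take $j$ deformations of $\tilde g$ and $d-j\deg g$
lines that miss $Z_L$. All of them are free, so they can be glued and smoothed to a free
curve $\tilde f$ of degree $d$. Its deformations give a subvariety of $M_d$ of
codimension $\deg\tilde f^*K_{X'/X}\leq j\kappa$. Their generic member has
$\iota_L\geq jv$. The saturation of $f^*L$ then shows that
$a_1-a_2\geq2jv-m_Ld\geq\delta$.
\end{proof}

\section{Rank 2 Stable Bundles on $\PS{2}$ with $c_1=0$, $c_2=q^2-1$}
\label{S:examples}

For the tangent bundle of $\PS{2}$ all the jumping loci have the expected dimension
\cite{Ramella}, so $\gamma=1$. We now show that $\gamma$ can be arbitrarily small.

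Let $q\geq2$, and let $Z\subset\PS{2}$ be defined by $x_1^q=x_2^q=0$. Since
$K_{\PS{2}}(2)$ has no sections, Serre's construction \cite[Ch.1, Sec.5]{OSS} gives a
locally free extension
$$
0\longrightarrow\mO(-1)\longrightarrow E\longrightarrow\mI_Z(1)\longrightarrow0.
$$
It has $c_1=0$ and $c_2=q^2-1$. It is stable, because $Z$ lies on no line and so
$h^0(\PS{2};E)=0$.

For $L=\mO(-1)$ we have $m_L=2$, and blowing up the support of $Z$ shows that
$c_L\leq1/q$. Therefore
$$
\gamma(E)\leq\frac{2}{2q-1},\qquad I(x)\leq\frac{x+2}{2q}.
$$
The excess can be seen directly. Each passage of a curve through the support of $Z$
imposes one condition and adds at least $q$ to $\iota_L$. About $(x+2)d/(2q)$ passages
thus produce a gap of $xd$, and for $x>2/(2q-1)$ this is cheaper than the expected $xd$
conditions. So the constant $\varepsilon$ of Theorem~\ref{Thm:main} cannot be chosen
independently of $E$, even for rank 2 bundles on the plane.

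\end{document}
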